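\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{exam}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{{\rm(\alph{enumi})}}
\renewcommand{\theenumi}{\alph{enumi}}

\newcommand{\bfk}{\mathbf{k}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\ee}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\FA}{\mathrm{ID}(A)^*}

\title[On free integro-differential algebras]{On Free Integro-Differential Algebras and Their Evaluations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Guo, Regensburger and Rosenkranz constructed the free commutative
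integro-differential algebra of weight $\lambda$ on a regular differential
algebra. We give a short proof of their theorem that starts from the
evaluation instead of the integral. The integral then comes from inverting
one unipotent operator, and the universal property is read off on algebra
generators. We also identify a condition on the constants that is implicit
in the original statement, and describe the free object when it fails.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation and goal}

An integro-differential algebra carries a derivation and an integral that are
linked by the fundamental theorem of calculus and by integration by parts.
Such algebras arose in the symbolic treatment of boundary problems~\cite{RR}.
Guo, Regensburger and Rosenkranz~\cite{GRR} extended the notion to an
arbitrary weight~$\lambda$, so that it covers differences and sums as well.
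Their main theorem~\cite[Theorem~4.6]{GRR} identifies the free commutative
integro-differential algebra on a regular differential algebra~$A$ with a
tensor product~$\FA$ of three factors:
\begin{itemize}
\item a copy of $A$ that holds the initial values;
\item the algebra $A$ itself;
\item a mixable shuffle algebra~\cite{GK1,Ho} that holds the iterated
  integrals.
\end{itemize}
Their integral is defined by a recursion, which is then carried through the
verification of each axiom and of the universal property.

Free objects on a set were later obtained from Gr\"obner-Shirshov
bases~\cite{GGZ,GGR}; see the survey~\cite{GG}. In weight zero, Raab and
Regensburger~\cite{RaR2} gave a construction along the lines of~\cite{GRR}
for evaluations that need not be multiplicative, which requires further
tensor factors. Our goal is a proof of the original theorem that needs
neither rewriting nor any computation with the recursion.

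\subsection{Main result and outline of the paper}

The integral on $\FA$ is complicated, but the evaluation is not: it replaces
elements of $A$ by their initial values and kills the iterated integrals.
Being multiplicative, it can be handled on algebra generators, and so can the
derivation. We therefore work with these two operators only. What is left to
prove is that the derivation is surjective and has the expected constants.
Both facts come from one identity, Eq.~\eqref{eq:key}, which also returns the
recursion of~\cite{GRR} as a consequence.

The ingredients have precedents. The equivalence of the integro-differential
axiom with multiplicativity of the evaluation is part
of~\cite[Theorem~2.5]{GRR}. Recovering an integral from an evaluation
is~\cite[Theorem~2.4]{RaR1} in weight zero; for the linear setting
see~\cite{PR}. Finding primitives by descending on word length is familiar
from Chen's iterated integrals and the bar construction~\cite{Ch,Br}, and
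inverting the identity plus a locally nilpotent operator is the usual device
of homological perturbation. The shuffle identity for iterated integrals goes
back to Ree~\cite{Re} and, with weight, to~\cite{GK1}. We prove what we need
of all this. The only result that we quote is that the mixable shuffle
product is commutative and associative.

One point in the statement needs attention. In~\cite{GRR} the shuffle algebra
is formed over the base ring~$\bfk$, while the integral is required to be
linear over the possibly larger ring~$K$ of constants of~$A$. These
requirements can be contradictory (Example~\ref{ex:bad}), although they never
are when $K=\bfk$, as in the applications in~\cite{GRR}. We determine exactly
when the integral exists and prove the theorem in all those cases, for every
base ring and every weight.

Section~\ref{sec:id} contains the definitions and the passage from
evaluations to integrals. In Section~\ref{sec:free} we state the main result
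(Theorem~\ref{thm:main}) and prove it (Section~\ref{ss:proof}). The same
argument then gives the free object on every remaining regular differential
algebra as a quotient of~$\FA$ (Proposition~\ref{pp:general}).

\section{Integro-differential algebras of weight \texorpdfstring{$\lambda$}{lambda}}
\label{sec:id}

\subsection{Definitions}

Fix a commutative unitary ring $\bfk$ and an element $\lambda\in\bfk$. All
algebras are commutative and unitary. Algebras, linear maps and unadorned
tensor products are over~$\bfk$.

\begin{defn}
\begin{enumerate}
\item A \textbf{differential algebra} (of weight $\lambda$) is an algebra $R$
  with a linear operator $D$, its \textbf{derivation}, that satisfies
  $D(1)=0$ and the Leibniz rule
  \[ D(xy)=D(x)y+xD(y)+\lambda D(x)D(y). \]
  The elements of the subalgebra $\ker D$ are the \textbf{constants}.
\item An \textbf{integro-differential algebra} is a differential algebra
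  $(R,D)$ with a linear operator $\Pi$, its \textbf{integral}, such that
  $D\Pi=\id$ and $J=\Pi D$ satisfies
  \begin{equation}\label{eq:hybrid}
    J(x)J(y)=J(x)y+xJ(y)-J(xy).
  \end{equation}
  Its \textbf{evaluation} is $E=\id-\Pi D$.
\item An integro-differential algebra $F$ with a homomorphism of differential
  algebras $i\colon A\to F$ is \textbf{free} on $A$ if every homomorphism of
  differential algebras from $A$ to an integro-differential algebra $R$ has
  the form $gi$ for a unique homomorphism of integro-differential algebras
  $g\colon F\to R$.
\end{enumerate}
\end{defn}

Expanding $(x-J(x))(y-J(y))$ shows that Eq.~\eqref{eq:hybrid} says exactly
$E(x)E(y)=E(xy)$. From $D\Pi=\id$ we get $DE=0$ and $E\Pi=0$. Hence $E$ is a
projector onto $\ker D$, and since $x=E(x)+\Pi(D(x))$,
\begin{equation}\label{eq:ivp}
  x=\Pi(y)\quad\Longleftrightarrow\quad D(x)=y \ \text{ and }\ E(x)=0.
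\end{equation}
As $D$ and $E$ are linear over the constants, so is $\Pi$.

\subsection{Integrals from evaluations}

Both the objects and the homomorphisms can be described without the integral.

\begin{lemma}\label{lem:eval}
\begin{enumerate}
\item\label{it:obj} Let $(R,D)$ be a differential algebra with $D$
  surjective, and let $E$ be an algebra endomorphism of $R$ that is a
  projector onto $\ker D$. Then $R$ has an integral with evaluation $E$.
\item\label{it:mor} A homomorphism of differential algebras $g\colon R\to R'$
  between integro-differential algebras commutes with the integrals if and
  only if it commutes with the evaluations.
\end{enumerate}
\end{lemma}

\begin{proof}
(\ref{it:obj}) Since $R=\ker D\oplus\ker E$, the map $D\colon\ker E\to R$ is
bijective. Its inverse $\Pi$ satisfies $D\Pi=\id$ and $\Pi D=\id-E$, and
Eq.~\eqref{eq:hybrid} holds because $E$ is multiplicative.

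(\ref{it:mor}) If $g\Pi=\Pi'g$, then $gE=E'g$ by the definition of the
evaluations. If $gE=E'g$, then $E'g\Pi=0$ and $D'g\Pi=g$, so $g\Pi=\Pi'g$ by
Eq.~\eqref{eq:ivp}.
\end{proof}

\section{Construction of free commutative integro-differential algebras}
\label{sec:free}

We recall the objects of~\cite{GRR} in Sections~\ref{ss:reg}
and~\ref{ss:def}, prove the theorem in Section~\ref{ss:proof}, and discuss
examples and the role of the constants in Section~\ref{ss:ex}.

\subsection{Regular differential algebras}
\label{ss:reg}

\begin{defn}
A differential algebra $(A,d)$ is \textbf{regular} with
\textbf{quasi-antiderivative} $Q$ if $Q\colon A\to A$ is a linear map with
$dQd=d$ and $QdQ=Q$ and, in case $\lambda\neq0$, the submodule $\ker Q$ is
closed under multiplication.
\end{defn}

From now on we fix such a triple $(A,d,Q)$ and put
\[ K=\ker d,\qquad A_T=\ker Q,\qquad T=\id-dQ. \]
Thus $T$ is a projector onto $A_T$ with $Td=0$, and $\id-Qd$ is a projector
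onto~$K$. For every weight we have $\lambda vv'\in A_T$ when $v,v'\in A_T$.

\subsection{Definition of \texorpdfstring{$\FA$}{ID(A)*} and the statement of the theorem}
\label{ss:def}

\subsubsection{The algebra}
Let $W=\bigoplus_{n\geq0}A_T^{\otimes n}$. We call its pure tensors
\textbf{words} and denote the empty word by $\one$. For $v\in A_T$ and
$w\in W$ we write $[v|w]$ for $v\otimes w\in W$, and $[v]$ for $[v|\one]$.
The \textbf{mixable shuffle product} on $W$ has unit $\one$ and is given on
nonempty words $x=[v|w]$ and $y=[v'|w']$ by
\begin{equation}\label{eq:shuffle}
  xy=[v|wy]+[v'|xw']+[\lambda vv'|ww'].
\end{equation}
It is commutative and associative~\cite{GK1,Gu,Ho}. Form the tensor product
algebras
\[ B=A\otimes W,\qquad \FA=A_\ee\otimes_K B, \]
where $A_\ee=\{\ee(a)\mid a\in A\}$ is a copy of the $K$-algebra $A$.
Juxtaposition always denotes the product of these algebras. So we write
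$\ee(a)\,b\,w$ for $\ee(a)\otimes b\otimes w$, and $\ee(c)=c$ for $c\in K$.
Note that $vw$, with $v$ in the factor~$A$, differs from the word $[v|w]$.
Let $i_A\colon A\to\FA$ be the map $b\mapsto 1\otimes b\otimes\one$.

\subsubsection{The derivation}
As in~\cite{GK3}, define $d_A\colon W\to B$ and then $d_A\colon B\to B$ by
\begin{gather*}
  d_A(\one)=0,\qquad d_A([v|w])=vw,\\
  d_A(aw)=d(a)w+\big(a+\lambda d(a)\big)d_A(w).
\end{gather*}
The Leibniz rule for $d_A$ says that $x\mapsto x+t\,d_A(x)$ is a
multiplicative map to $B[t]/(t^2-\lambda t)$. This holds on $A$ by assumption
and on $W$ by Eq.~\eqref{eq:shuffle}. It then holds on $B=A\otimes W$, where
the map is the product of these two. In particular $d_A$ is $K$-linear. Its
$A_\ee$-linear extension, again denoted by $d_A$, is a derivation of~$\FA$.

\subsubsection{The integral}
In~\cite{GRR}, the operator $\Pi_A$ on $\FA$ is prescribed to be
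$A_\ee$-linear and to satisfy, for $a\in A$ and nonempty words $w$,
\begin{align}
  \Pi_A(a)&=Q(a)-\ee(Q(a))+[T(a)],\label{eq:pi0}\\
  \Pi_A(aw)&=Q(a)w+[T(a)|w]
     -\Pi_A\Big(\big(Q(a)+\lambda\,dQ(a)\big)d_A(w)\Big).\label{eq:pi1}
\end{align}
(For $w=\overline{\mathfrak a}$, our $aw$ and $a\,d_A(w)$ are written there as
$a\otimes\overline{\mathfrak a}$ and $a\overline{\mathfrak a}$.) Since
$d_A(w)$ involves a shorter word than $w$, there is at most one such
operator. Part~(\ref{it:free}) of the following theorem
is~\cite[Theorem~4.6]{GRR}, and Part~(\ref{it:exist}) says when that
statement is meaningful.

\begin{theorem}\label{thm:main}
Let $(A,d)$ be a regular differential algebra of weight $\lambda$ with
quasi-antiderivative $Q$.
\begin{enumerate}
\item\label{it:exist} The operator $\Pi_A$ exists if and only if
  \begin{equation}\label{eq:cond}
    K\otimes A_T=\{1\otimes v\mid v\in A_T\}.
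  \end{equation}
  In particular, it exists when $K=\bfk$.
\item\label{it:free} Whenever $\Pi_A$ exists, $(\FA,d_A,\Pi_A)$ together with
  $i_A$ is the free commutative integro-differential algebra of
  weight~$\lambda$ on~$A$.
\end{enumerate}
\end{theorem}

\subsection{The proof of Theorem~\ref{thm:main}}
\label{ss:proof}

By Eq.~\eqref{eq:shuffle}, the nonempty words span an ideal of $W$. Hence
there is an algebra endomorphism $E_A$ of $\FA$ given on the three tensor
factors by
\[ E_A(\ee(a))=\ee(a),\qquad E_A(a)=\ee(a),\qquad E_A([v|w])=0. \]
It is a projector onto $A_\ee$.

\subsubsection{The integro-differential structure}

\begin{prop}\label{pp:exact}
The derivation $d_A$ of $\FA$ is surjective. If Eq.~\eqref{eq:cond} holds,
its kernel is $A_\ee$.
\end{prop}

\begin{proof}
Define linear operators $h$ and $N$ on $B$ by
\[
  h(aw)=Q(a)w+[T(a)|w],\qquad
  N(aw)=\big(Q(a)+\lambda\,dQ(a)\big)d_A(w).
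\]
Then $d_A(h(aw))=dQ(a)w+N(aw)+T(a)w$, that is,
\begin{equation}\label{eq:key}
  d_A h=\id+N.
\end{equation}
The operator $N$ kills $A$ and shortens nonempty words, so it is locally
nilpotent and $\id+N$ is bijective. Therefore $d_A$ maps $\im h$ bijectively
onto~$B$. By $A_\ee$-linearity, $d_A$ is surjective on $\FA$.

Now assume Eq.~\eqref{eq:cond}. We claim that $B=K+\im h$. Since $Td=0$,
\[ aw=cw+h(d(a)w)\quad\text{with}\quad c=a-Qd(a)\in K. \]
If $w=\one$, then $cw\in K$. If $w=[v|w']$, write $c\otimes v=1\otimes v'$
with $v'\in A_T$; then $cw=[v'|w']=h(v'w')$. This proves the claim. As $d_A$
kills $K$ and is injective on $\im h$, the sequence of $K$-modules
\[ K\longrightarrow B\xrightarrow{\ d_A\ }B\longrightarrow0 \]
is exact. Apply the right exact functor $A_\ee\otimes_K-$.
\end{proof}

Suppose that Eq.~\eqref{eq:cond} holds. By Proposition~\ref{pp:exact} and
Lemma~\ref{lem:eval}(\ref{it:obj}), $\FA$ is an integro-differential algebra
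with evaluation~$E_A$. Its integral $\Pi$ is linear over the
constants~$A_\ee$. Applying $\Pi$ to Eq.~\eqref{eq:key} gives
\[ \Pi=h-E_Ah-\Pi N\quad\text{on } B. \]
At $a\in A$ this is Eq.~\eqref{eq:pi0}, and at $aw$ with $w$ nonempty it is
Eq.~\eqref{eq:pi1}. So $\Pi_A$ exists and equals~$\Pi$.

\subsubsection{The universal property}

The next statement does not use Eq.~\eqref{eq:cond}.

\begin{prop}\label{pp:univ}
Let $(R,D,\Pi)$ be an integro-differential algebra with evaluation $E$, and
let $f\colon A\to R$ be a homomorphism of differential algebras. There is a
unique algebra homomorphism $g\colon\FA\to R$ such that $gi_A=f$ and
\begin{equation}\label{eq:inter}
  Dg=gd_A,\qquad Eg=gE_A.
\end{equation}
\end{prop}

\begin{proof}
Let $g$ be an algebra homomorphism with $gi_A=f$. By the Leibniz rule and the
multiplicativity of $E$ and $E_A$, the elements at which Eq.~\eqref{eq:inter}
holds form a subalgebra. So it suffices to test the generators $a$, $\ee(a)$
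and $[v|w]$. At $a$, the first equation holds by assumption and the second
reads
\begin{equation}\label{eq:g1}
  g(\ee(a))=E(f(a)).
\end{equation}
This implies both equations at $\ee(a)$, as $DE=0$ and $E^2=E$. At $[v|w]$,
the equations say that $g([v|w])$ has derivative $f(v)g(w)$ and evaluation
zero. By Eq.~\eqref{eq:ivp}, this means
\begin{equation}\label{eq:g2}
  g([v|w])=\Pi\big(f(v)g(w)\big).
\end{equation}
Thus Eq.~\eqref{eq:inter} is equivalent to Eqs.~\eqref{eq:g1}
and~\eqref{eq:g2}. These determine $g$ on $A_\ee$ and on $W$, which proves
uniqueness.

For existence, use Eqs.~\eqref{eq:g1} and~\eqref{eq:g2}, with $g(\one)=1$, to
define linear maps on $A_\ee$ and $W$. The first is an algebra homomorphism,
and it agrees with $f$ on $K$ because $f(K)\subseteq\ker D$. The second is
multiplicative by induction on the total length of the words $x=[v|w]$ and
$y=[v'|w']$:
\begin{align*}
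  g(xy)&=\Pi\big(f(v)g(w)g(y)+f(v')g(x)g(w')+\lambda f(vv')g(w)g(w')\big)\\
       &=\Pi D\big(g(x)g(y)\big)=g(x)g(y),
\end{align*}
where the last step uses $E(g(x)g(y))=E(g(x))E(g(y))=0$. Together with $f$,
these two maps give the required homomorphism on
$A_\ee\otimes_K(A\otimes W)$.
\end{proof}

By Lemma~\ref{lem:eval}(\ref{it:mor}), it follows that $(\FA,d_A,\Pi_A)$ is
free on $A$ whenever Eq.~\eqref{eq:cond} holds.

\subsubsection{The condition on the constants}

It remains to see that the existence of $\Pi_A$ forces Eq.~\eqref{eq:cond}.
For $c\in K$ and $v\in A_T$, linearity over $A_\ee$ gives
$\Pi_A(cv)=c\,\Pi_A(v)$. Expand both sides by Eq.~\eqref{eq:pi0} and compare
the terms with one-letter words:
\[
  1\otimes T(cv)=c\otimes v\quad\text{in } (A_\ee\otimes_KA)\otimes A_T.
\]
The linear map $A_\ee\otimes_KA\to K$, $\ee(a)b\mapsto ab-Qd(ab)$, fixes $K$.
Applying it to the first factor gives the same equation in $K\otimes A_T$.
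This proves Eq.~\eqref{eq:cond} and finishes the proof of
Theorem~\ref{thm:main}. \qed

\subsection{Examples and larger rings of constants}
\label{ss:ex}

When $\Pi_A$ exists, Eq.~\eqref{eq:key} solves the recursion for it:
\[ \Pi_A=(\id-E_A)\,h\sum_{n\geq0}(-N)^n\quad\text{on } B. \]

\begin{exam}
Let $\bfk=\mathbb Q$, $\lambda=0$ and $A=\mathbb Q[x,x^{-1}]$ with the usual
derivation. Put $Q(x^n)=x^{n+1}/(n+1)$ for $n\neq-1$ and $Q(x^{-1})=0$. The
word $\ell=[x^{-1}]$ stands for $\log(x/\ee(x))$. Here $N(\ell)=1$ and
$N(1)=0$, so
\[ \Pi_A(\ell)=(\id-E_A)\,h(\ell-1)=x\ell-x+\ee(x). \]
\end{exam}

Regularity alone does not guarantee that $\Pi_A$ exists.

\begin{exam}\label{ex:bad}
Let $\bfk$ be a field, $A=\bfk[y]$ and $d=Q=0$. This algebra is regular for
every weight, with $K=A_T=A$ and $\FA=A\otimes W$. Eq.~\eqref{eq:pi0} gives
$\Pi_A(y)=[y]$, while linearity over $A_\ee$ gives
$\Pi_A(y)=y\,\Pi_A(1)=y[1]$. These are the distinct elements $1\otimes y$ and
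$y\otimes1$ of $A\otimes A_T$. In general, over a field, Eq.~\eqref{eq:cond}
holds exactly when $K=\bfk$ or $A_T=0$.
\end{exam}

One remedy is to take all tensor products over the constants, as is done
in~\cite{RaR2}.

\begin{coro}
Suppose that $Q$ is $K$-linear, and form $\FA$ with all tensor products
over~$K$. Then $\Pi_A$ exists, and $(\FA,d_A,\Pi_A)$ is the free commutative
integro-differential $\bfk$-algebra on $A$.
\end{coro}

\begin{proof}
Apply Theorem~\ref{thm:main} with base ring $K$. A homomorphism of
differential $\bfk$-algebras $f\colon A\to R$ sends $K$ to constants. If $R$
is an integro-differential $\bfk$-algebra, $f$ therefore makes it an
integro-differential $K$-algebra, and every algebra homomorphism $g$ with
$gi_A=f$ is $K$-linear.
\end{proof}

The following description needs no assumption beyond regularity.

\begin{prop}\label{pp:general}
Let $(A,d,Q)$ be any regular differential algebra, and let $I$ be the ideal
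of the algebra $\FA$ generated by $Z=\ker d_A\cap\ker E_A$. Then $\FA/I$,
with the derivation and evaluation induced by $d_A$ and $E_A$, is the free
commutative integro-differential algebra on $A$. If Eq.~\eqref{eq:cond}
holds, then $I=0$.
\end{prop}

\begin{proof}
We have $E_A(I)=0$. Also $d_A(I)=I$, since $d_A$ is surjective and linear
over its constants. So both operators pass to the quotient. If $d_A(x)\in I$,
choose $y\in I$ with $d_A(y)=d_A(x)$. Then $x-E_A(x)-y\in Z$, and so
$x\equiv E_A(x)$ modulo $I$. Hence $E_A$ induces a projector onto the
constants of the quotient, and Lemma~\ref{lem:eval}(\ref{it:obj}) supplies
the integral.

The map $g$ of Proposition~\ref{pp:univ} sends $Z$ into
$\ker D\cap\ker E=0$, so it factors through $\FA/I$. Freeness now follows
from Lemma~\ref{lem:eval}(\ref{it:mor}). Under Eq.~\eqref{eq:cond} we have
$Z=A_\ee\cap\ker E_A=0$.
\end{proof}

\begin{remark}
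We close by comparing Section~\ref{ss:proof} with the proof in~\cite{GRR}.
The algebra, its operators and the extension of $f$ are the same, and $h$ is
the nonrecursive part of Eq.~\eqref{eq:pi1}. The arguments differ as follows.
\begin{enumerate}
\item In~\cite{GRR}, the identity $d_A\Pi_A=\id$ is proved by induction, and
  the values of $E_A$ are computed from the recursion (Lemmas~4.5 and~4.8
  there). Here $E_A$ is a homomorphism by definition, and $\Pi_A$ is the
  inverse of a bijection.
\item In~\cite{GRR}, the extension of $f$ is shown to commute with the
  derivations by a computation on general tensors, and with the integrals by
  a second induction using weighted integration by parts. Here both are
  replaced by a test on generators.
\item We use neither the characterization theorem~\cite[Theorem~2.5]{GRR} nor
  the universal property of free Rota-Baxter algebras.
\end{enumerate}
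\end{remark}

\begin{thebibliography}{99}

\bibitem{Br} F.~Brown, Multiple zeta values and periods of moduli spaces
$\overline{\mathfrak M}_{0,n}$, \textit{Ann. Sci. \'Ec. Norm. Sup\'er.}
\textbf{42} (2009), 371--489.

\bibitem{Ch} K.-T.~Chen, Iterated path integrals, \textit{Bull. Amer. Math.
Soc.} \textbf{83} (1977), 831--879.

\bibitem{GG} X.~Gao and L.~Guo, Constructions of free commutative
integro-differential algebras, arXiv:1401.7392.

\bibitem{GGR} X.~Gao, L.~Guo and M.~Rosenkranz, Free integro-differential
algebras and Gr\"obner-Shirshov bases, arXiv:1402.1890.

\bibitem{GGZ} X.~Gao, L.~Guo and S.~Zheng, Construction of free commutative
integro-differential algebras by the method of Gr\"obner-Shirshov bases,
arXiv:1302.0041.

\bibitem{Gu} L.~Guo, \textit{An Introduction to Rota-Baxter Algebra},
International Press, 2012.

\bibitem{GK1} L.~Guo and W.~Keigher, Baxter algebras and shuffle products,
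\textit{Adv. Math.} \textbf{150} (2000), 117--149.

\bibitem{GK3} L.~Guo and W.~Keigher, On differential Rota-Baxter algebras,
\textit{J. Pure Appl. Algebra} \textbf{212} (2008), 522--540.

\bibitem{GRR} L.~Guo, G.~Regensburger and M.~Rosenkranz, On
integro-differential algebras, \textit{J. Pure Appl. Algebra} \textbf{218}
(2014), 456--473. Statements and numbering refer to arXiv:1212.0266.

\bibitem{Ho} M.~E.~Hoffman, Quasi-shuffle products, \textit{J. Algebraic
Combin.} \textbf{11} (2000), 49--68.

\bibitem{PR} D.~Przeworska-Rolewicz, \textit{Algebraic Analysis}, PWN and
Reidel, 1988.

\bibitem{RaR1} C.~G.~Raab and G.~Regensburger, The fundamental theorem of
calculus in differential rings, arXiv:2301.13134.

\bibitem{RaR2} C.~G.~Raab and G.~Regensburger, The integro-differential
closure of a commutative differential ring, arXiv:2507.07889.

\bibitem{Re} R.~Ree, Lie elements and an algebra associated with shuffles,
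\textit{Ann. of Math.} \textbf{68} (1958), 210--220.

\bibitem{RR} M.~Rosenkranz and G.~Regensburger, Solving and factoring
boundary problems for linear ordinary differential equations in differential
algebras, \textit{J. Symbolic Comput.} \textbf{43} (2008), 515--544.

\end{thebibliography}

\end{document}
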